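# Global GCM hypersurfaces, from the strong-field region to spatial infinity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shen constructed general covariant modulated (GCM) hypersurfaces in vacuum perturbations of Kerr of size $\epsilon$. They lie at radius $r\gg m$ and have length $O(\epsilon)$. We construct hypersurfaces satisfying the same conditions over radial intervals of any length, with estimates independent of the length. The radius need not be large, and no field equation is used. In an asymptotically flat end, all small initial data give complete GCM hypersurfaces. We also show that complete GCM hypersurfaces foliate a region containing the whole exterior of a slowly rotating Kerr–Newman black hole.

## 1. Introduction

Let $S$ be a spacelike sphere in a four-dimensional spacetime, with null normals $e_3,e_4$ and $g(e_3,e_4)=-2$. Let $\kappa,\underline\kappa$ be the traces over $S$ of $g(D_\cdot e_4,\cdot)$ and $g(D_\cdot e_3,\cdot)$. Let $K$ be the Gauss curvature, and put
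$$\zeta=\tfrac12 g(D_\cdot e_4,e_3),\qquad \mu=K+\tfrac14\kappa\underline\kappa-\operatorname{div}\zeta .$$
In vacuum, the Gauss equation shows that $\mu$ is the usual mass aspect function. On a spacelike hypersurface $\Sigma$ foliated by such spheres, let $\nu=e_3+be_4$ be tangent to $\Sigma$. Define one-forms on the leaves by
$$\eta=\tfrac12 g(D_\nu e_4,\cdot),\qquad \underline\xi=\tfrac12 g(D_\nu e_3,\cdot)+b\zeta .$$

**Definition.** Let $b_*$ be a smooth function on an interval $I$. A *GCM hypersurface over $I$* is a spacelike hypersurface $\Sigma=\bigcup_{r\in I}S_r$, with null normals on its leaves and a map $J:\Sigma\to\mathbb R^3$, such that:

- **(G1)** $|S_r|=4\pi r^2$, $\ \kappa=2/r$, and $\underline\kappa,\mu\in V_J:=\operatorname{span}(1,J^1,J^2,J^3)$ on $S_r$.
- **(G2)** The mean $\bar b$ of $b$ on $S_r$ is $b_*(r)$, and $\int_{S_r}J\operatorname{div}\eta=\int_{S_r}J\operatorname{div}\underline\xi=0$.
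- **(G3)** $\nu(J)=0$.

Here $J$ will always be close to the standard $\ell=1$ harmonics. For $b_*=-1-2m_{(0)}/r$ and $u=c_0-r$, these are conditions 1–6 of [Sh, Theorem 4.1]. The transversality conditions there are conventions which lead to the above formulas for $\eta$ and $\underline\xi$.

### Previous results

Klainerman and Szeftel introduced GCM hypersurfaces in polarized symmetry [KS1]. They then constructed GCM spheres of large radius without symmetry [KS2, KS3].

Shen [Sh] constructed the hypersurfaces without symmetry. His theorem is local, in a region $|u-u_0|,|s-s_0|\le\epsilon$. It assumes the vacuum equations, an outgoing geodesic foliation and $r\gg m$. It is an ingredient of the Kerr stability proofs [KS4, Sz].

In [KS4, §8.5] the local hypersurface is continued to the initial data layer. That argument uses the vacuum equations, the estimates of the stability proof, and a condition that $r$ dominates $u$. It yields a compact hypersurface in the far region.

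Fang, Giorgi and Wan [FGW] adapted Shen's construction to electrovacuum, in a different ("mass-centered") gauge.

### What is new

1. **Length.** The constants in Theorem 1 do not depend on the length of $I$. Uniform bounds of size $\varepsilon$ give length $c/\varepsilon$ in place of $O(\varepsilon)$. Integrable decay gives unlimited length. The $r$-weights of [Sh], which allow radiation, are retained.
2. **Radius.** The condition $r\gg m$ is removed. Near Schwarzschild, the hypersurface reaches any prescribed radius $r_->0$.
3. **Spatial infinity.** In an asymptotically flat end, with any positive decay rate, all small data give complete hypersurfaces (Theorem 2).
4. **Foliation.** Complete GCM hypersurfaces foliate spacetime regions (Corollaries 3 and 4).
5. **Generality.** No field equation and no gauge condition is imposed on the background.

To my knowledge, neither complete GCM hypersurfaces nor foliations by them have been constructed before outside spherical symmetry.

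There are three limitations. The number of derivatives is not optimized, and on his short interval Shen controls more of them. For rapidly rotating black holes we still need large $r$. The mass-centered gauge is not treated.

The use of graphs and null frame changes comes from [KS2]. Transporting $J$ and reducing to seven ordinary differential equations comes from [Sh]. Iteration with a high-norm bound and a low-norm contraction is classical, and also appears there. The new ingredients are an expansion that is uniform in $r\in[r_-,\infty)$, and function spaces in which the linearized problem is uniformly invertible on the whole interval.

## 2. Statements

Fix an integer $k\ge3$ and numbers $r_->0$, $M>0$, $N\ge1$. Implicit constants depend only on these. Let $I\subset[r_-,\infty)$ be a closed interval, possibly unbounded.

The symbols $\gamma_0,\nabla,\Delta,H^j$ refer to the unit sphere $\mathbb S^2$, and tensors on spheres are measured with $\gamma_0$. We write $y=(y^1,y^2,y^3)$ both for a point of $\mathbb S^2$ and for the triple of $\ell=1$ harmonics. The projections onto spherical harmonics are $\Pi_0,\Pi_1,\Pi_{\ge2}$.

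For a function $F$ on $I$ with values in a Banach space, put
$$\|F\|_{\mathbf L}=\|F\|_{L^\infty}+\|F\|_{L^1},\quad \|F\|_{\mathbf V}=\|F\|_{L^\infty}+\|F'\|_{\mathbf L},\quad \|F\|_{\mathbf D}=\|F\|_{\mathbf V}+\|F/r\|_{\mathbf L}.$$
With constants independent of $I$, we have
$$\mathbf V\cdot\mathbf V\subset\mathbf V,\quad \mathbf V\cdot\mathbf D\subset\mathbf D,\quad L^\infty\cdot\mathbf L\subset\mathbf L,\quad r^{-1}\in\mathbf D,\quad r^{-1}\mathbf D\subset\mathbf L. \tag{2.1}$$

### The background

We use coordinates $(t,s,y)$. For $0<w\le\min(1,r_-/2)$, let
$$\mathcal T_r=\{|t|\le w,\ |s-r|\le w\}\times\mathbb S^2,\qquad \mathcal T=\bigcup_{r\in I}\mathcal T_r .$$
Put $|F|_j(r)=\sup_{\mathcal T_r}|\partial^{\le j}F|$, where $\partial\in\{\partial_t,\partial_s,\nabla\}$.

For a smooth mass function $m(s)$, set
$$\Upsilon=1-\frac{2m}{s},\qquad q=2\Upsilon-s\Upsilon'=2-\frac{6m}s+2m' .$$
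With $u=t-s$, the model metric and null pair are
$$g_m=-\Upsilon du^2-2\,du\,ds+s^2\gamma_0,\qquad \mathring e_4=\partial_t+\partial_s,\qquad \mathring e_3=(2-\Upsilon)\partial_t-\Upsilon\partial_s .$$
We assume
$$0\le m\le M\ \text{ and }\ q\le5\ \text{ on } I,\qquad \big\||m'|_{k+3}\big\|_{\mathbf L}\le M. \tag{M}$$
Schwarzschild satisfies (M) at all radii. A variable $m$ allows for charge and for mass loss.

Let $g$ be a smooth Lorentzian metric near $\mathcal T$ for which the coordinate spheres are spacelike, with induced metric $s^2\gamma$. For $i\in\{t,s\}$, write the normal part of $\partial_i$ as $E_i=\partial_i-s^{-2}B_i$, with $B_i$ tangent to the spheres. Choose a normal null pair $e_A=e_A^iE_i$, $A=3,4$, with $g(e_3,e_4)=-2$.

From now on $\kappa,\underline\kappa,\zeta$ refer to the coordinate spheres. Put $\omega=\frac14g(D_4e_4,e_3)$ and $\underline\omega=\frac14g(D_3e_3,e_4)$. The perturbation is measured by
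$$\check e=(e_A^i-\mathring e_A^i),\qquad h^0=\big(\check e,\ s(\gamma-\gamma_0),\ B\big),$$
$$h=\big(h^0,\ \partial h^0,\ s^2\kappa-2s,\ s^2\underline\kappa+2s\Upsilon,\ s\zeta,\ s\omega,\ s\underline\omega-\tfrac12s\Upsilon'\big).$$
Our hypothesis is
$$\sup_I|h|_{k+1}+\Big\|\,|\partial_sh|_k+r^{-1}|h|_{k+1}+|\check e|_{k+1}+|b_*+2-\Upsilon|\,\Big\|_{\mathbf L}\le\epsilon. \tag{H}$$
Section 9 compares (H) with the hypotheses of [Sh].

### The unknowns

A triple $Z=(W,R,\Lambda)$ of functions of $(r,y)$ defines the spheres
$$S_r=\{t=W(r,y),\ s=r+R(r,y)\}.$$
Let $\tilde e_4$ be the null normal of $S_r$ near $e_4$ with $g(\tilde e_4,e_3)=-2$, and let $\tilde e_3$ be the conjugate null normal. We equip $S_r$ with
$$e_4^S=e^{\Lambda/r}\tilde e_4,\qquad e_3^S=e^{-\Lambda/r}\tilde e_3,$$
and mark its geometric quantities by a superscript $S$. Put
$$X=(W,R),\qquad U=W-R,\qquad p(Z)=(\Pi_0W,\Pi_1W,\Pi_1R)\in\mathbb R^7 .$$
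The three components of $p$ correspond to time translations, boosts and space translations.

Let $\mathcal H^j=H^{j+2}\times H^{j+2}\times H^{j+1}$, and let $\mathbf X_j$ be the space with norm
$$\|Z\|_j=\|Z\|_{\mathbf V(\mathcal H^j)}+\big\|\big((1-\Pi_0)W,\,(1-\Pi_1)R,\,\Lambda\big)\big\|_{\mathbf D(\mathcal H^j)} .$$
If $I$ is unbounded and $Z\in\mathbf X_j$, then $Z(\infty)$ exists and $\Pi_1W(\infty)=0$.

**Theorem 1.** *There are $\epsilon_0,\varrho_0,C>0$, depending only on $k,r_-,M,N$, with the following property. Assume (M) and (H), with $\epsilon\le\epsilon_0$ and $C\epsilon\le w$. Let either $r_0\in I$ and $\sup I\le Nr_0$, or $r_0=\sup I=\infty$. Let*
$$|p_0|+\|J_0-y\|_{H^{k+1}}\le\epsilon .$$
*If $r_0=\infty$, assume that the boost component of $p_0$ vanishes.*

*(a) There is a GCM hypersurface $(Z,J)$ over all of $I$, with $Z\in C^1(I;\mathcal H^{k-1})$, $p(Z(r_0))=p_0$, $J(r_0)=J_0$ and*
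$$\|Z\|_k+\sup_I\|J-y\|_{H^{k+1}}\le C\epsilon .$$
*It is complete as a Riemannian manifold with boundary.*

*(b) It is the only one with these data such that $S_r\subset\mathcal T_r$ and $\|Z\|_k\le\varrho_0$.*

*(c) Let $r_0<\infty$. Suppose that $Z^0$ defines a sphere in $\mathcal T_{r_0}$ satisfying (G1) for $r_0$ and $J_0$, with $\|Z^0\|_{\mathcal H^k}\le\varrho_0$ and $p(Z^0)=p_0$. Then $Z(r_0)=Z^0$.*

*(d) If $r_0<\infty$ and $J_0$ is smooth, then $(Z,J)$ is smooth.*

Part (c) says that the hypersurface can be made to pass through a given GCM sphere, as in [Sh].

The condition $\sup I\le Nr_0$ places no restriction in the inward direction. Outward it is necessary, because boosted hyperplanes of Minkowski space are GCM and leave every tube. Theorem 2 handles this regime.

For that theorem take $m=0$ and $\tilde h=(\check e,\gamma-\gamma_0,B/s)$. Suppose that $g$ is defined on the boxes $\{|t|,|s-r|\le r/4\}\times\mathbb S^2$ for $r\ge r_1$. Put
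$$\mathsf e(r)=|b_*(r)+1|+\sup_{\text{box}}\big|(s\partial_t,s\partial_s,\nabla)^{\le k+2}\tilde h\big|,$$
and assume
$$\sup_{r\ge r_1}\mathsf e+\int_{r_1}^\infty\mathsf e\,\frac{dr}r\le\epsilon. \tag{AF}$$
This holds for large $r_1$ if $g$ tends to the Minkowski metric, with symbol estimates, and $b_*$ tends to $-1$, both at some positive power rate.

For small $\vartheta\in\mathbb R^3$, let $rZ_\vartheta$ describe the round spheres about the origin in the Minkowski hyperplane $\{t=\vartheta\cdot sy\}$, with $\kappa^S=2/r$.

**Theorem 2.** *Assume (AF) with $\epsilon$ small in terms of $k$. For all $|p_0|\le\epsilon r_1$ and $\|J_0-y\|_{H^{k+1}}\le\epsilon$, there is a complete GCM hypersurface over $[r_1,\infty)$ with these data at $r_1$. As $r\to\infty$, $Z/r\to Z_\vartheta$ in $\mathcal H^k$ for some $|\vartheta|\lesssim\epsilon$.*

*Suppose also that Theorem 1 applies on $I=[r_2,2r_1]$, where $r_2\le r_1$, with the same coordinates, null pair and $b_*$. If $\epsilon$ is small in terms of $k,r_-,M,N$, then every hypersurface given by Theorem 1 extends to a complete GCM hypersurface over $[r_2,\infty)$.*

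**Corollary 3.** *Let $I=[r_1,\infty)$, and let $g$ and its null pair be defined for all $t$. Suppose that for each $c\in\mathbb R$, (M) and (H) hold on the tube centered at $t=c$, with functions $m_c$ and $b_*=b_c$ and with the same constants. Suppose that $\|b_c-b_{c'}\|_{\mathbf L}\le\epsilon|c-c'|$. If $\epsilon$ is small, the hypersurfaces $\Sigma_c$ with data $r_0=\infty$, $p_0=0$, $J_0=y$ form a Lipschitz foliation of a region containing $\{s\ge r_1+C\epsilon\}$.*

**Corollary 4.** *Consider Kerr–Newman with mass $M_0>0$, charge $|Q|\le M_0$ and rotation parameter $a$, in outgoing Kerr–Schild coordinates. There is $c_1=c_1(M_0)>0$ such that Corollary 3 applies whenever $r_1\ge\frac23M_0$ and $|a|\le c_1r_1$. Here $b_*=-1-2M_0/r+Q^2/r^2$ and $\epsilon\lesssim |a|/r_1$.*

Thus complete GCM hypersurfaces foliate the far region for every $a$. For a black hole with small $a$, they foliate a region containing the entire domain of outer communication, and they cross its past horizon.

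## 3. The geometry of graphs

We need expansions whose remainders contain no positive power of $r$. Background quantities are evaluated at the point $(W,r+R,y)$, and we work in a fixed finite atlas of $\mathbb S^2$. Put $z^0=(Z,\nabla X)$, $z^1=(z^0,\nabla z^0)$ and
$$\sigma=\Big(\frac1r,\ m'(r),\ \int_0^1m''(r+\theta R)\,d\theta,\ \int_0^1(1-\theta)m''(r+\theta R)\,d\theta\Big).$$
Then
$$s/r=1+\sigma_1R,\qquad m'(s)=\sigma_2+\sigma_3R,\qquad m(s)=m(r)+\sigma_2R+\sigma_4R^2. \tag{3.1}$$

A *coefficient of order 0* is a smooth function of $(y,m(r),\sigma,z^0,h^0)$. A *coefficient of order 1* is a smooth function of $(y,m(r),\sigma,z^1,h)$. These are universal functions. They are defined for small $z$ and $h$, and for $(m,\sigma)$ in a fixed compact box which includes $\sigma_1=0$.

In this section, $O(A)$ means a finite sum of components of $A$ times coefficients. Using coefficients of order 0 in the first line and of order 1 in the second, we write
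$$\mathcal Q_0=O(h^0)+O(z^0\otimes z^0),\qquad \mathcal N_0=O(h^0)+O(\sigma\otimes z^0\otimes z^0),$$
$$\mathcal Q_1=O(h)+O(z^1\otimes z^1),\qquad \mathcal N_1=O(h)+O(\sigma\otimes z^1\otimes z^1).$$
In particular, $s^{-1}\mathcal Q_i$ is of the form $\mathcal N_i$.

**Lemma 5.** *With $\Upsilon$ and $q$ evaluated at $r$,*
$$\begin{aligned}
\hat g:=r^{-2}g^S&=\gamma_0+r^{-1}(2R\gamma_0+\mathcal N_0),\\
r^2(\kappa^S-2/r)&=\Delta U-2R+2\Lambda+\mathcal N_1,\\
r^2(\underline\kappa^S+2\Upsilon/r)&=\Upsilon(\Delta U-2R+2\Lambda)+2(\Delta+q)R+\mathcal N_1,\\
r\zeta^S&=d\big(R+\tfrac q2U-\Lambda\big)+\mathcal N_1 .
\end{aligned}$$

*Proof.* In Steps 1–3, $\Upsilon$ and $q$ are evaluated at $s$.

*Step 1: the connection.* Use the frame $e_3,e_4,F_a=s^{-1}\partial_a$. For frame vectors $A,A',A''$, put $\Gamma(A,A',A'')=s\,g(D_AA',A'')$. We claim that $\Gamma$ equals its model value plus $O(h)$.

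We have $g(F_a,F_b)=\gamma_{ab}$, $[F_a,F_b]=0$, $s\,e_A(\gamma_{ab})=O(h)$ and
$$s[e_A,F_a]=-e_A^sF_a-(\partial_a\check e_A^i)E_i+s^{-1}e_A^i(\partial_aB_i^b)F_b .$$
The tangential part of $s[e_3,e_4]$ is $s\,e_3^ie_4^j[E_i,E_j]=O(h)^aF_a$. Koszul's formula now proves the claim when at least one argument is tangential. The remaining symbols are $0$, $\pm4s\omega$ and $\pm4s\underline\omega$, and for these the claim follows from the definition of $h$.

In the model, $\Gamma(F_a,F_b,F_c)$ are the Christoffel symbols of $\gamma_0$. The only other nonzero symbols are
$$\begin{gathered}\Gamma(F_a,e_4,F_b)=-\Gamma(F_a,F_b,e_4)=(\gamma_0)_{ab},\\ \Gamma(F_a,e_3,F_b)=-\Gamma(F_a,F_b,e_3)=-\Upsilon(\gamma_0)_{ab},\\ \Gamma(e_3,e_3,e_4)=-\Gamma(e_3,e_4,e_3)=2s\Upsilon'.\end{gathered}$$

*Step 2: the adapted frame.* Define $x_a,\underline x_a$ by $\partial_aX^i=x_ae_3^i+\underline x_ae_4^i$. Then
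$$2x=dU+O(\check e),\qquad 2\underline x=\Upsilon dU+2dR+O(\check e).$$
The tangent vectors $T_a=\partial_a+\partial_aX^i\partial_i$ of $S_r$ satisfy
$$s^{-1}T_a=(\delta_a^b+s^{-2}\partial_aX^iB_i^b)F_b+s^{-1}(x_ae_3+\underline x_ae_4).$$
Hence $g^S=s^2\gamma+\mathcal Q_0$, which gives the first formula.

The null normals have the form
$$\tilde e_4=e_4+s^{-1}\phi^aF_a+\tfrac14s^{-2}|\phi|_\gamma^2e_3,\qquad \tilde e_3=n\big(e_3+s^{-1}\underline\phi^aF_a+\tfrac14s^{-2}|\underline\phi|_\gamma^2e_4\big).$$
The condition $g(\tilde e_4,T_a)=0$ reads
$$(\delta_a^b+s^{-2}\partial_aX^iB_i^b)\phi_b=2x_a+\tfrac12s^{-2}|\phi|_\gamma^2\,\underline x_a ,$$
and there is a symmetric equation for $\underline\phi$. The implicit function theorem and the normalization $g(\tilde e_3,\tilde e_4)=-2$ give
$$\phi=2x+s^{-2}\mathcal Q_0,\qquad\underline\phi=2\underline x+s^{-2}\mathcal Q_0,\qquad n=1+s^{-2}\mathcal Q_0 .$$
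All coefficients in this step are smooth functions of $(y,1/s,m(s),\nabla X,h^0)$. So an angular derivative along the graph turns these $O(h^0)$ and $\mathcal Q_0$ terms into $O(h)$ and $\mathcal Q_1$ terms.

*Step 3: expansions and torsion.* Each of $s^{-1}T_a,\tilde e_4,\tilde e_3$ is the sum of a frame vector, a correction $s^{-1}O(\nabla X)$, and a term $s^{-2}\mathcal Q_0$.

Expand $g(D_{s^{-1}T_a}\tilde e_4,s^{-1}T_b)$ in the frame. Differentiating the coefficients of $\tilde e_4$ gives $s^{-2}\gamma_{bc}\partial_a\phi^c+s^{-3}\mathcal Q_1$. The connection terms are as follows.

- The term without corrections is $g(D_{F_a}e_4,F_b)$, whose $\gamma$-trace is exactly $\kappa$.
- By Step 1, the terms with one correction sum to $s^{-2}\big(\phi^c\Gamma(F_a,F_c,F_b)+O(h)\big)$.
- All other terms are $s^{-3}\mathcal Q_1$.

Take the trace with $(\gamma+s^{-2}\mathcal Q_0)^{-1}$, and argue in the same way for $\tilde e_3$. This gives
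$$\tilde\kappa=\kappa+s^{-2}(\Delta U+\mathcal N_1),\qquad \tilde{\underline\kappa}=\underline\kappa+s^{-2}(\Upsilon\Delta U+2\Delta R+\mathcal N_1).$$

In $\tilde\zeta_a=\frac12g(D_{T_a}\tilde e_4,\tilde e_3)$, the differentiated coefficients contribute $s^{-2}\mathcal Q_1$. The connection terms give
$$s\tilde\zeta=s\zeta+\tfrac12\big(-2s\Upsilon'x+\Upsilon\phi+\underline\phi\big)+\mathcal N_1=\tfrac q2\,dU+dR+\mathcal N_1 .$$

*Step 4: the boost.* We have $\kappa^S=e^{\Lambda/r}\tilde\kappa$, $\underline\kappa^S=e^{-\Lambda/r}\tilde{\underline\kappa}$ and $\zeta^S=\tilde\zeta-d\Lambda/r$. Also $\kappa=2/s+s^{-2}O(h)$ and $\underline\kappa=-2\Upsilon(s)/s+s^{-2}O(h)$. By (3.1) and Taylor's formula,
$$r^2\Big(\frac{2e^{\Lambda/r}}s-\frac2r\Big)=2\Lambda-2R+\mathcal N_0,$$
$$r^2\Big(\frac{2\Upsilon(r)}r-\frac{2e^{-\Lambda/r}\Upsilon(s)}s\Big)=2\Upsilon(r)\Lambda+2\big(q(r)-\Upsilon(r)\big)R+\mathcal N_0 .$$
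Finally, $s/r-1$, $e^{\Lambda/r}-1$, $\Upsilon(s)-\Upsilon(r)$ and $q(s)-q(r)$ are all $O(\sigma\otimes z^0)$. The remaining three formulas follow. ∎

We next treat the radial direction, writing $'=\partial_r$. The velocity of the parametrization is $Y=W'\partial_t+(1+R')\partial_s$. Define $\alpha,\beta,v$ by
$$Y+v^aT_a=\alpha e_3^S+\beta e_4^S .$$
In the coordinates $(r,y)$ on $\Sigma$ we then have $\alpha\nu=\partial_r+v$ and $b=\beta/\alpha$.

In the next lemma, coefficients have order 0 and may also depend smoothly on $X'$, which is small. Put
$$\mathcal E=O(\check e)+r^{-1}\mathcal N_0+O(z^0\otimes X')+O(X'\otimes X')$$
and
$$\begin{aligned}
\mathcal A_0&=-2W'+\Upsilon'R+2(2-\Upsilon)\Lambda/r,\\
\mathcal A_1&=-U'+r^{-1}\big((1-\Pi_0)W+\tfrac{q-2}2U\big),\\
\mathcal A_2&=R'+\tfrac\Upsilon2U'-\tfrac12\Upsilon'R-(1-\tfrac\Upsilon2)\Lambda/r .
\end{aligned}$$

**Lemma 6.** *We have the exact identities $\eta=\zeta^S+d\log|\alpha|$ and $\underline\xi=\alpha^{-1}d\beta$. Moreover,*
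$$\begin{gathered}-2\alpha=1-U'+\Lambda/r+\mathcal E,\qquad \beta=1-\tfrac\Upsilon2+\mathcal A_2+\mathcal E,\qquad b=\Upsilon-2+\mathcal A_0+\mathcal E,\\ \eta=d\mathcal A_1+r^{-1}\mathcal N_1+d\mathcal E,\qquad v=r^{-2}\big(O(\nabla X)+O(h^0)\big).\end{gathered}$$

*Proof.* The bracket $[\alpha\nu,T_a]$ is tangent to $S_r$. Therefore
$$g(D_{\alpha\nu}e_4^S,T_a)=-g(e_4^S,D_{T_a}(\alpha\nu))=2\partial_a\alpha+2\alpha\zeta_a^S .$$
Likewise $g(D_{\alpha\nu}e_3^S,T_a)=2\partial_a\beta-2\beta\zeta^S_a$. These are the two identities.

Next, $Y=\alpha_0e_3+\beta_0e_4+s^{-1}Y^iB_i^aF_a$, where
$$2\alpha_0=U'-1+O(\check e),\qquad \beta_0=1+R'+\tfrac12\Upsilon(s)(U'-1)+O(\check e).$$
Pairing $Y$ with the normals from Step 2 gives
$$\alpha=e^{\Lambda/r}(\alpha_0+s^{-2}\mathcal Q_0),\qquad\beta=e^{-\Lambda/r}(\beta_0+s^{-2}\mathcal Q_0).$$
By (3.1), $\Upsilon(s)=\Upsilon(r)+\Upsilon'(r)R+r^{-1}\mathcal N_0$ and $\Upsilon'(r)=r^{-1}O(\sigma)$. This yields the formulas for $\alpha$, $\beta$ and $b$.

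It also gives $\log(-2\alpha)=-U'+\Lambda/r+\mathcal E$. With Lemma 5, this proves the formula for $\eta$. Finally, $v^a=-r^{-2}\hat g^{ab}g(Y,T_b)$ and $g(Y,T_b)=-2\alpha_0\underline x_b-2\beta_0x_b+O(h^0)$. ∎

### The equations

Define
$$\begin{aligned}
\mathcal G_0&=\tfrac r2\big(|S_r|/(4\pi r^2)-1\big),&\mathcal L_0&=\Pi_0R,\\
\mathcal G_1&=r^2(\kappa^S-2/r),&\mathcal L_1&=\Delta U-2R+2\Lambda,\\
\mathcal G_2&=\tfrac12\big(r^2(\underline\kappa^S+2\Upsilon/r)-\Upsilon\mathcal G_1\big),&\mathcal L_2&=(\Delta+q)R,\\
\mathcal G_3&=r^3(K^S-\operatorname{div}^S\zeta^S-r^{-2}),\quad&\mathcal L_3&=-(\Delta+2)R-\Delta(R+\tfrac q2U-\Lambda),
\end{aligned}$$
and
$$\mathcal F=\Big(\bar b-b_*,\ \int\hat g^{-1}(\eta,dJ)\,d\mathrm{vol}_{\hat g},\ -\tfrac12\int\hat g^{-1}(\underline\xi,dJ)\,d\mathrm{vol}_{\hat g}\Big).$$

For $J$ near $y$, put $P_JF=c\cdot\Pi_{\ge2}J$, where $c\in\mathbb R^3$ solves $c\cdot\Pi_1J=\Pi_1F$. The operator $P_J$ depends smoothly on $J$, and $P_y=0$. A function $F$ lies in $V_J$ exactly when $(\Pi_{\ge2}-P_J)F=0$.

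Given $Z$, determine $J$ by (G3), that is,
$$J'+v\cdot\nabla J=0,\qquad J(r_0)=J_0. \tag{3.2}$$
Then (G1) and (G2) are equivalent to
$$\Phi(Z):=\big(\mathcal G_0,\ \mathcal G_1,\ (\Pi_{\ge2}-P_J)\mathcal G_2,\ (\Pi_{\ge2}-P_J)\mathcal G_3,\ \mathcal F\big)=0 .$$
We compare $\Phi$ with the linear operator
$$\mathcal LZ=\Big(\mathcal L_0,\ \mathcal L_1,\ \Pi_{\ge2}\mathcal L_2,\ \Pi_{\ge2}\mathcal L_3,\ \Pi_0\mathcal A_0,\ 2\!\int_{\mathbb S^2}\!\mathcal A_1y,\ 2\!\int_{\mathbb S^2}\!\mathcal A_2y\Big).$$
The target space is
$$\mathbf Y_j=\mathbf D\big(\mathbb R\times H^j\times\Pi_{\ge2}H^j\times\Pi_{\ge2}H^{j-1}\big)\times\mathbf L(\mathbb R^7).$$

## 4. The linear problem

In Sections 4 and 5, $j\in\{k-1,k\}$.

By (M), we have $m\in\mathbf V$, $\ q-2\in\mathbf D$, $\ 1-\Upsilon\in\mathbf D$ and $\Upsilon'\in\mathbf L$. When $q=2$, the $\mathcal L_i$ do not involve $\Pi_0W$ or $\Pi_1R$. Hence (2.1) gives
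$$\|(\mathcal L_0,\mathcal L_1,\mathcal L_2)\|_{\mathbf D(H^j)}+\|\mathcal L_3\|_{\mathbf D(H^{j-1})}+\sum_i\|\mathcal A_i\|_{\mathbf L(H^{j+1})}\lesssim\|Z\|_j. \tag{4.1}$$

**Lemma 7.** *Let $r_0$ be as in Theorem 1, let $\psi\in\mathbf Y_j$, and let $p_0\in\mathbb R^7$, with zero boost component if $r_0=\infty$. Then the problem $\mathcal LZ=\psi$, $p(Z(r_0))=p_0$ has a unique solution in $\mathbf X_j$, and*
$$\|Z\|_j\lesssim\|\psi\|_{\mathbf Y_j}+|p_0| .$$

*Proof.* Let $\psi_0,\dots,\psi_3$ be the first four components of $\psi$. The problem splits into spherical harmonics.

*Modes $\ell\ge2$.* Here $-\Delta\ge6$, while $q\le5$ and $q\in\mathbf V$. So $(\Delta+q)^{-1}$ is bounded in $\mathbf V$, as a family of operators gaining two derivatives. The unique solution is
$$\begin{gathered}R=(\Delta+q)^{-1}\psi_2,\qquad \chi:=\Delta^{-1}\big(\psi_3+(\Delta+2)R\big),\\ U=(\Delta+q)^{-1}(\psi_1-2\chi),\qquad \Lambda=R+\tfrac q2U+\chi .\end{gathered}$$
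It is bounded in $\mathbf D(\mathcal H^j)$.

*Modes $\ell\le1$.* Subscripts on $W,R,U,\Lambda$ now denote the projections $\Pi_0$ and $\Pi_1$. The first two equations give
$$R_0=\psi_0,\qquad \Lambda_0=\psi_0+\tfrac12\Pi_0\psi_1,\qquad \Lambda_1=W_1+\tfrac12\Pi_1\psi_1 .$$
The $\mathcal A_0$ equation then determines $W_0'\in\mathbf L$, and hence $W_0\in\mathbf V$. Up to sources bounded in $\mathbf L$ by $\|\psi\|_{\mathbf Y_j}$, the last two equations read
$$U_1'=\frac{W_1}r+\frac{q-2}{2r}U_1,\qquad R_1'=\frac{1-\Upsilon}rW_1-\frac{\Upsilon(q-2)}{4r}U_1+\frac{\Upsilon'}2R_1 .$$
With $P=(W_1,R_1)$, they therefore have the form
$$W_1'=W_1/r+A_1P+f_1,\qquad R_1'=A_2P+f_2,$$
where $\|A_i\|_{\mathbf L}\lesssim1$ and $\|f_i\|_{\mathbf L}\lesssim\|\psi\|_{\mathbf Y_j}$. Equivalently,
$$W_1(r)=\frac r{r_0}W_1(r_0)-\int_r^{r_0}\frac r\rho\,(A_1P+f_1)\,d\rho,\qquad R_1(r)=R_1(r_0)-\int_r^{r_0}(A_2P+f_2)\,d\rho .$$
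If $r_0=\infty$, every bounded solution satisfies these equations with the first term of $W_1$ omitted.

On the domain of integration we have $r/\rho\le N$, and also $r/r_0\le N$. Since $A_i\in L^1$, this Volterra system has a unique bounded solution. Gronwall's inequality gives $\sup|P|\lesssim|p_0|+\|f\|_{L^1}$. By Fubini's theorem,
$$\int_I\frac{|W_1|}r\,dr\le N\big(|p_0|+\|A_1P+f_1\|_{L^1}\big).$$
The differential equations now bound $P'$ in $\mathbf L$. Thus $W_1,\Lambda_1\in\mathbf D$ and $R_1\in\mathbf V$, with the stated bound. ∎

For $m=0$, the homogeneous solutions have $W_0$, $R_1$ and $W_1/r$ constant. They are the translations and boosts of Minkowski space.

## 5. Proof of Theorem 1(a)–(c)

Let $\epsilon\le\varrho\le\varrho_0$, with $\varrho_0$ small. Call $Z$ *admissible* if $\|Z\|_k\le\varrho$ and $|W|,|R|\le w$. This is a convex set.

Let $A(Z)$ take values in spaces $\mathbf S_j$, $j\in\{k-1,k\}$. We say that $A$ has *type* $(a_1,a_2)$ if, for all admissible $Z,\tilde Z$,
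$$\|A(Z)\|_{\mathbf S_k}\lesssim a_1,\qquad\|A(Z)-A(\tilde Z)\|_{\mathbf S_{k-1}}\lesssim a_2\|Z-\tilde Z\|_{k-1}.$$
We call the types $(1,1)$, $(\varrho,1)$ and $(\epsilon+\varrho^2,\varrho)$ *bounded*, *small* and *negligible*.

Multiplication by a bounded quantity preserves each of these types. The product of two small quantities is negligible. Since $j\ge2$, $H^j$ is an algebra. By the chain rule, a smooth function of quantities that are bounded in $\mathbf V(H^j)$ is again bounded there. The same holds in $L^\infty(H^j)$, and with $j+1$ in place of $j$.

**Lemma 8.** *$\Phi(Z)-\mathcal LZ$ is negligible in $\mathbf Y_j$.*

*Proof.* *Step 1: compositions.* For $F$ defined on $\mathcal T$, write $F_X=F(W,r+R,y)$. The chain rule and Sobolev's inequalities give $\|F_X\|_{H^i}\lesssim|F|_i(r)$ for $i\le k+2$. Moreover,
$$(F_X)'=(\partial_sF)_X+(X^i)'(\partial_iF)_X,\qquad F_X-F_{\tilde X}=(X-\tilde X)^i\int_0^1(\partial_iF)_{\tilde X+\theta(X-\tilde X)}\,d\theta .$$
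Since $X'\in\mathbf L$, the first identity implies
$$\|F_X\|_{\mathbf D(H^i)}\lesssim\sup|F|_{i+1}+\big\||\partial_sF|_i+r^{-1}|F|_i\big\|_{\mathbf L}.$$
For differences, apply this estimate to $\partial F$ in the second identity, with one derivative fewer. By (H), we obtain:

- $h_X$ is negligible in $\mathbf D(H^j)$;
- $h^0_X$ is negligible in $\mathbf D(H^{j+1})$;
- $\check e_X$ is negligible in $\mathbf L(H^{j+1})$.

In the same way, (M) shows that $\sigma$ is bounded in $\mathbf D(H^{j+1})$.

The quantities $z^0$, $z^1$ and $X'$ are small in $\mathbf V(H^{j+1})$, $\mathbf V(H^j)$ and $\mathbf L(H^{j+1})$ respectively. By (2.1), the remainders $\mathcal N_0$, $\mathcal N_1$ and $\mathcal E$ are therefore negligible in $\mathbf D(H^{j+1})$, $\mathbf D(H^j)$ and $\mathbf L(H^{j+1})$ respectively. Since $r^{-2}\in\mathbf L$, the field $v$ is small in $\mathbf L(H^{j+1})$.

*Step 2: transport.* We use the standard energy estimate for transport equations on $\mathbb S^2$. Let $n\ge3$, $0\le i\le n$, $v\in L^1H^n$ and $f\in L^1H^i$. Then $F'+v\cdot\nabla F=f$, with data in $H^i$, has a unique solution in $C^0H^i$, and
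$$\sup\|F\|_{H^i}\lesssim e^{C\|v\|_{L^1H^n}}\big(\|F(r_0)\|_{H^i}+\|f\|_{L^1H^i}\big).$$
For $r_0=\infty$, use $1/r$ as the variable.

Apply this to $J-y$, with $i=k+1$ and $f=-v\cdot\nabla y$. Then apply it to $J-\tilde J$, with $i=k$ and $f=-(v-\tilde v)\cdot\nabla\tilde J$. It follows that $J-y$ is small in $L^\infty(H^{j+1})$. By (3.2), it is also small in $\mathbf V(H^j)$.

*Step 3: the sphere equations.* By Lemma 5, $\mathcal G_1-\mathcal L_1$ and $\mathcal G_2-\mathcal L_2$ are negligible in $\mathbf D(H^j)$.

Write $\hat g=\gamma_0+G/r$, where $G=2R\gamma_0+\mathcal N_0$ is small in $\mathbf V(H^{j+1})$. Gauss curvature is a smooth map from $H^{j+1}$ metrics to $H^{j-1}$, and
$$r(K[\hat g]-1)=DK_{\gamma_0}(G)+r^{-1}\int_0^1(1-\theta)\,D^2K_{\gamma_0+\theta G/r}(G,G)\,d\theta .$$
Here $DK_{\gamma_0}(2R\gamma_0)=-(\Delta+2)R$. The other terms are negligible in $\mathbf D(H^{j-1})$, because $r^{-1}\in\mathbf D$.

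Also, $r^3\operatorname{div}^S\zeta^S=\operatorname{div}_{\hat g}(r\zeta^S)$. Here $r\zeta^S$ is small in $\mathbf V(H^j)$, and $\hat g-\gamma_0$ is small in $\mathbf D(H^{j+1})$. Thus $\mathcal G_3-\mathcal L_3$ is negligible in $\mathbf D(H^{j-1})$. The same Taylor expansion for the area shows that $\mathcal G_0-\mathcal L_0$ is negligible in $\mathbf D$.

By (4.1), $\mathcal G_2$ and $\mathcal G_3$ are small in $\mathbf D$. By Step 2, $P_J$ is small in $\mathbf V$. Hence $P_J\mathcal G_2$ and $P_J\mathcal G_3$ are negligible in $\mathbf D(H^j)$.

*Step 4: the radial equations.* By Lemma 6 and (H), the quantities $b-b_*$, $\eta$ and $d\beta$ equal $\mathcal A_0$, $d\mathcal A_1$ and $d\mathcal A_2$, up to terms negligible in $\mathbf L(H^j)$. By (4.1), they are small in that space.

The quantities $\hat g-\gamma_0$, $J-y$ and $2\alpha+1$ are small in $L^\infty(H^{j+1})$. So replacing $(\hat g,J,-2\alpha)$ by $(\gamma_0,y,1)$ in the integrals defining $\mathcal F$ causes an error that is negligible in $\mathbf L$. Finally, $\int\nabla\mathcal A_i\cdot\nabla y=2\int\mathcal A_iy$. ∎

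**Existence and uniqueness.** Let $\Psi(Z)$ be the solution given by Lemma 7, with source $\mathcal LZ-\Phi(Z)$ and data $p_0$. Lemmas 7 and 8 give a constant $C_1\ge1$ such that
$$\|\Psi(Z)\|_k\le C_1(\epsilon+\varrho^2),\qquad\|\Psi(Z)-\Psi(\tilde Z)\|_{k-1}\le C_1\varrho\,\|Z-\tilde Z\|_{k-1}.$$
Choose $\varrho_0\le1/(2C_1)$. Solutions of our problem are exactly the fixed points of $\Psi$, so the second inequality with $\varrho=\varrho_0$ proves (b).

Now take $\varrho=2C_1\epsilon$, which is less than $\varrho_0$ for small $\epsilon_0$. Iterate $\Psi$ starting from $0$, and put
$$\delta=|p_0|+\|\Phi(0)\|_{\mathbf Y_{k-1}}\lesssim\epsilon .$$
By induction, the iterates satisfy $\|Z\|_k\le\varrho$ and
$$\|Z\|_{k-1}\le2\|\Psi(0)\|_{k-1}\lesssim\delta. \tag{5.1}$$
They remain admissible provided $w$ exceeds a fixed multiple of $\delta$. This is the only use of the hypothesis $C\epsilon\le w$.

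The iterates converge in $\mathbf X_{k-1}$. The limit satisfies $\|Z\|_k\le\varrho$ by lower semicontinuity, and it is a fixed point. Since $\Psi$ preserves $C^1(I;\mathcal H^{k-1})$, the limit lies in this space. Step 2 above gives the bound on $J$.

Since $1+R'>0$, the spheres form an embedded hypersurface. The normal velocity of the leaves has squared length
$$-4\alpha\beta=2-\Upsilon+O(\epsilon)\ge\tfrac12 .$$
So $\Sigma$ is spacelike, and the proper function $r$ has bounded gradient on it. Hence $\Sigma$ is complete. This proves (a).

**A fixed sphere.** Fix $r$, and regard $J$ as a parameter. Let $\mathcal S(r,J,Z)$ consist of $p(Z)$ and the first four components of $\Phi$. The algebraic part of the proof of Lemma 7 shows that the linear part of $\mathcal S$ is an isomorphism on $\mathcal H^{k-1}$, uniformly in $r$.

Repeat Steps 1 and 3 of Lemma 8 without the $r$-derivatives and integrals. On the ball $\|Z\|_{\mathcal H^k}\le\varrho$, the rest of $\mathcal S$ then has Lipschitz constant $O(\varrho)$ at level $k-1$. After decreasing $\varrho_0$, the map $\mathcal S(r,J,\cdot)$ is therefore injective there. This proves (c). It also shows that the differential of $\mathcal S(r,J,\cdot)$ at our solution is invertible on $\mathcal H^{k-1}$.

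## 6. Proof of Theorem 1(d)

We work on a compact subinterval containing $r_0$, and let $j\ge k$ be arbitrary.

*The spheres.* The conditions on $\kappa^S$ and $\underline\kappa^S$ prescribe the mean curvature vector $\frac12(\kappa^Se_3^S+\underline\kappa^Se_4^S)$ of the graph. Recall also that $\zeta^S=\tilde\zeta-d\Lambda/r$. So at fixed $r$, (G1) implies equations of the form
$$\hat g^{ab}\nabla_a\nabla_bX^i=F^i(y,X,\nabla X,\Lambda,J),\qquad\Delta_{\hat g}\Lambda=F(y,\nabla^{\le3}X,J),$$
with smooth $F^i$ and $F$.

Suppose that $J\in H^j$ and $Z\in\mathcal H^i$, with $k-1\le i<j$. Scalar elliptic regularity gives first $X\in H^{i+3}$ and then $\Lambda\in H^{i+2}$. Hence $Z\in\mathcal H^j$.

The same argument applies to the linearized equations, so the differential of $\mathcal S$ is invertible on $\mathcal H^j$. Write $p(r)=p(Z(r))$. If $J\in C^0H^j$, the implicit function theorem and the injectivity of $\mathcal S$ give, locally in $r$,
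$$Z(r)=\mathcal Z(r,p(r),J(r)). \tag{6.1}$$
Here $\mathcal Z$ is smooth from an open subset of $\mathbb R^8\times H^j$ to $\mathcal H^j$.

*Angular regularity.* We know that $p\in C^1$, and that $J\in C^0H^{j+1}\cap C^1H^j$ for $j=k$. Whenever the latter holds, (6.1) gives $X\in C^0H^{j+3}\cap C^1H^{j+2}$.

The field $v$ is a smooth function of $(r,y,X,\nabla X,X')$, so $v\in C^0H^{j+2}$. Since $J_0$ is smooth, (3.2) gives $J\in C^0H^{j+2}\cap C^1H^{j+1}$. By induction, $J$ and $Z$ are $C^1$ with values in every Sobolev space.

*Radial regularity.* Regard $(p',v)\in\mathbb R^7\times H^j$ as unknowns. Substitute
$$Z'=\partial_r\mathcal Z+\partial_p\mathcal Z\,p'-\partial_J\mathcal Z\,(v\cdot\nabla J)$$
into the equations $\mathcal F=0$ and $v=v(r,y,X,\nabla X,X')$. The resulting system depends smoothly on $(r,p,J)\in\mathbb R^8\times H^{j+1}$.

Its linearization in $(p',v)$ is Fredholm of index zero, because the $X$-component of $\partial_J\mathcal Z$ gains two derivatives.

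It is also injective. Indeed, at level $k-1$ the operators $\partial_J\mathcal Z$, $\partial v/\partial X'$ and $\partial\mathcal E/\partial X'$ are $O(\epsilon)$, and $\partial_pX$ is within $O(\epsilon)$ of the inclusion of the seven modes. So on $\mathbb R^7\times H^{k-1}$ the linearization is, up to constant factors, within $O(\epsilon)$ of the isomorphism
$$(W_0',W_1',R_1',v)\mapsto\big(-2W_0',\ -U_1',\ R_1'+\tfrac\Upsilon2U_1',\ v\big).$$

By the implicit function theorem, $(p,J)'\in\mathbb R^7\times H^j$ is locally a smooth function of $(r,p,J)\in\mathbb R^8\times H^{j+1}$. This holds for every $j$. Induction on the number of $r$-derivatives shows that $p$ and $J$ are smooth, and (6.1) then shows that $Z$ is smooth. ∎

## 7. Proof of Theorem 2

*The boosted solutions.* Put $s_\vartheta=(1-(\vartheta\cdot y)^2)^{-1/2}$. The unit sphere of the boosted hyperplane has
$$W_\vartheta=s_\vartheta\,\vartheta\cdot y,\qquad R_\vartheta=s_\vartheta-1,\qquad e^{\Lambda_\vartheta}=\tfrac12(1+\vartheta\cdot y)\big(s_\vartheta+(1-|\vartheta|^2)^{-1/2}\big).$$
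Thus $Z_\vartheta=(\vartheta\cdot y,0,\vartheta\cdot y)+O(|\vartheta|^2)$.

For $Z=rZ_\vartheta$ in Minkowski space, $Y$ is the unit radial vector of the hyperplane. Consequently all $\mathcal G_i$ vanish, and
$$v=0,\qquad \alpha=-\tfrac12,\qquad\beta=\tfrac12,\qquad\zeta^S=0. \tag{7.1}$$

*New unknowns.* Let $\tau=\log(r/r_1)$ range over $[0,\tau_1]$ or $[0,\infty)$, and write a dot for $\partial_\tau$. By the inverse function theorem, a small $Z/r$ has a unique decomposition
$$Z/r=Z_{\vartheta(\tau)}+Z^\sharp(\tau),\qquad \Pi_1W^\sharp=0 .$$
The data $p_0/r_1$ determine $\vartheta(0)$, $\Pi_0W^\sharp(0)$ and $\Pi_1R^\sharp(0)$, all of size $O(\epsilon)$.

In this section $\mathbf L$ and $\mathbf V$ refer to the variable $\tau$. Put $\|F\|_{\mathbf W}=\|F\|_{\mathbf L}+\|\dot F\|_{\mathbf L}$, so that $\mathbf V\cdot\mathbf W\subset\mathbf W$. We use the norm
$$\|\vartheta\|_{\mathbf V}+\|Z^\sharp\|_{\mathbf W(\mathcal H^j)}$$
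in place of $\|Z\|_j$. We divide the first four components of $\Phi$ by $r$, and replace $\mathbf D$ by $\mathbf W$ in $\mathbf Y_j$.

*Nonlinear estimates.* Rescale $(t,s)$ by $r^{-1}$ and $g$ by $r^{-2}$. Then the $\mathcal G_i/r$ become smooth maps, between the Sobolev spaces of Section 5, of the following arguments: $\vartheta$, $Z^\sharp$, and the restrictions to the graph of $\tilde h$ and its first scaled derivatives. These maps have no explicit dependence on $\tau$. The same holds for $b+1$, $\eta$, $d\beta$ and $rv$, with $\dot\vartheta$ and $\dot Z^\sharp$ as additional arguments.

By (7.1), all these quantities vanish when $Z^\sharp,\dot Z^\sharp,\dot\vartheta$ and $\tilde h$ vanish, *for every small $\vartheta$*. By Taylor's formula, each is the sum of three kinds of terms:

- its linearization at zero in Minkowski space;
- terms with a factor $\tilde h$ or a first scaled derivative of $\tilde h$;
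- terms that are at least quadratic in the unknowns and have a factor $Z^\sharp$, $\dot Z^\sharp$ or $\dot\vartheta$. For $\mathcal G_i/r$, this factor is $Z^\sharp$.

By (AF) and the composition formulas of Lemma 8, the restriction of $\tilde h$ is negligible in $\mathbf W(H^{j+1})$. Those of its first scaled derivatives are negligible in $\mathbf W(H^j)$.

It follows that the $\mathcal G_i/r$ are small in $\mathbf W$, and that $b+1,\eta,d\beta,rv$ are small in $\mathbf L$, in the same Sobolev norms as before. Each differs from its linearization by a negligible term.

Equation (3.2) becomes $\dot J+rv\cdot\nabla J=0$. The estimates for $J$, for $P_J\mathcal G_i$ and for $\mathcal F$ in Lemma 8 use only the facts just listed. So Lemma 8 holds in the new spaces.

*The linear problem.* The linearization is obtained from $\mathcal L$ by taking $m=0$ and $Z=r\big((\vartheta\cdot y,0,\vartheta\cdot y)+Z^\sharp\big)$. The algebraic formulas of Lemma 7 determine all of $Z^\sharp$ in $\mathbf W$, except for $W_0^\sharp$ and $R_1^\sharp$. The remaining equations are
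$$\dot W_0^\sharp+W_0^\sharp=f_0,\qquad\dot\vartheta=f_1,\qquad\dot R_1^\sharp+R_1^\sharp=f_2,$$
with $f_i\in\mathbf L$. Integrating from $\tau=0$ gives $\vartheta\in\mathbf V$ and $W_0^\sharp,R_1^\sharp\in\mathbf W$, uniformly in the length of the interval.

*Conclusion.* The iteration of Section 5 now gives a solution of norm $O(\epsilon)$. It is unique in a ball of fixed radius, on each of the intervals considered. It is spacelike and complete, as before. On $[0,\infty)$, $\vartheta(\tau)$ converges because $\dot\vartheta\in L^1$. Also $Z^\sharp\to0$, because $Z^\sharp$ and $\dot Z^\sharp$ are integrable. This proves the first assertion.

A solution from Theorem 1 has $Z/r$ and $\partial_\tau(Z/r)=Z'-Z/r$ of size $O(\epsilon)$ on $[r_1,2r_1]$. This is the $\tau$-interval $[0,\log2]$, so the solution has norm $O(\epsilon)$ there in the new sense. By uniqueness, it agrees on this interval with the complete solution that has the same $p$ and $J$ at $r_1$. The two solutions therefore glue. ∎

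## 8. Proofs of the corollaries

**Proof of Corollary 3.** Let $Z^c$ describe $\Sigma_c$ in the coordinates centered at $t=c$. Let $\mathbf t=(1,0,0)$, and note that $\mathcal L\mathbf t=0$.

Let $|c'-c|\le\epsilon$. In the coordinates centered at $c$, the hypersurface $\Sigma_{c'}$ is described by $\tilde Z=Z^{c'}+(c'-c)\mathbf t$. This is admissible with $\varrho\lesssim\epsilon$.

Conditions (G1)–(G3) do not involve $m$. So, for the map $\Phi$ attached to $c$, the only nonzero component of $\Phi(\tilde Z)$ is $b_{c'}-b_c$. The difference $Z^{c'}-Z^c$ has zero data, and $\mathcal L(Z^{c'}-Z^c)=\mathcal L(\tilde Z-Z^c)$. Lemmas 7 and 8 give
$$\|Z^{c'}-Z^c\|_{k-1}\lesssim\|b_{c'}-b_c\|_{\mathbf L}+\epsilon\|\tilde Z-Z^c\|_{k-1}.$$
Hence $\|Z^{c'}-Z^c\|_{k-1}\lesssim\epsilon|c'-c|$.

Extend $Z^c$ to $r<r_1$ by its value at $r_1$. For each $y$, the map
$$(c,r)\mapsto\big(c+W^c(r,y),\ r+R^c(r,y)\big)$$
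differs from the identity of $\mathbb R^2$ by a map of size and Lipschitz constant $O(\epsilon)$. It is therefore a bi-Lipschitz homeomorphism, and it depends on $y$ in a Lipschitz way. Points with $s\ge r_1+C\epsilon$ have preimages with $r\ge r_1$. ∎

**Proof of Corollary 4.** In outgoing Kerr–Schild coordinates $(t,x)$, with $x=sy$, the metric is the Minkowski metric plus
$$\frac{(2M_0\rho-Q^2)\rho^2}{\rho^4+a^2x_3^2}\;l\otimes l,$$
where $\rho$ is the Boyer–Lindquist radius. For $|a|\le s/2$, the ratio $\rho/s$ and the Cartesian components of $l$ are smooth functions of $(y,a/s)$. At $a=0$ we have $\rho=s$ and $l=dt-ds$.

Take $r_-=\frac23M_0$, $w=\min(1,M_0/3)$ and $m=M_0-Q^2/(2s)$. For $s\ge r_-$ we have $m\ge0$ and $q=2-6M_0/s+4Q^2/s^2\le2$. Thus (M) holds.

The Cartesian derivatives of order $i$ of $g-g_m$ are $O(|a|s^{-2-i})$. Normalize the null pair by $e_4(s)=1$. After rescaling to unit radius, we see that the scale-invariant quantities
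$$\check e,\quad\gamma-\gamma_0,\quad B/s,\quad s\kappa-2,\quad s\underline\kappa+2\Upsilon,\quad\zeta,\quad s\omega,\quad s\underline\omega-\tfrac12s\Upsilon'$$
are $O(|a|s^{-2})$, together with their derivatives by $s\partial_s$ and $\nabla$. Hence
$$|h|_{k+1}\lesssim|a|/r,\qquad|\partial_sh|_k+|\check e|_{k+1}\lesssim|a|/r^2 .$$
So (H) holds with $b_*=\Upsilon-2$ and $\epsilon\lesssim|a|/r_1$. The metric is stationary, so Corollary 3 applies. ∎

The domain of outer communication lies in $\{s\ge M_0\}$. It is therefore covered when $r_1=\frac23M_0$ and $a$ is small.

## 9. Remarks on the hypothesis (H)

**Shen's setting.** Take $t=u+s-c_0$, $m\equiv m_0$ and $k=s_{max}-2\ge3$. In the notation of [Sh], $h^0$ is built from $\check z$, $\check{\underline\Omega}$, $r^2\underline B$ and $r^{-1}\check g$. The connection components of $h$ lie in $r^2\Gamma_g$ or $r\Gamma_b$.

There are also terms from replacing the area radius by $s$ and the Hawking mass by $m_0$. These are controlled by his assumptions A1, A2 and (4.4), together with the Bianchi equations for $\rho$. His (4.5) controls $b_*$. Since his interval is short, his assumptions give (H) with $\epsilon\lesssim\mathring\epsilon$. By A4, his $\ell=1$ basis is close to $y$ after an orthogonal transformation.

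His second parameter $\mathring\delta$ bounds the initial data and the failure of the background to be GCM. This is the role of $\delta$ in (5.1). That estimate gives frame changes of size $O(\delta/r)$, as in his statement 7, though with fewer derivatives. As noted there, the tube only needs width a fixed multiple of $\delta$.

**No decay.** Suppose only that $|h|_{k+1}+|b_*+2-\Upsilon|\le\varepsilon$ on a tube of fixed width. Then (H) holds with $\epsilon\lesssim\varepsilon(1+|I|)$. So Theorem 1 applies to intervals of length $c/\varepsilon$.

This order is sharp. In Minkowski space with standard retarded time $u_0$, use the coordinate $t=(1+\varepsilon)u_0+s$. The only nonzero component of $h$ is $\check e_3^t=2\varepsilon$. The standard GCM hyperplane through the sphere $\{t=0,\ s=r_0\}$ is $t=-\varepsilon(s-r_0)$. It leaves the tube at distance $w/\varepsilon$.

**Radiative decay.** Put $u=c_0-r$ and $b_*=\Upsilon-2$, and let $\varsigma>0$. Suppose that
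$$|h|_{k+1}\le\varepsilon\big(\langle u\rangle^{-\varsigma}+r^{-\varsigma}\big),\qquad|\partial_sh|_k+|\check e|_{k+1}\le\varepsilon\big(\langle u\rangle^{-1-\varsigma}+r^{-1-\varsigma}\big).$$
Young's inequality gives $r^{-1}\langle u\rangle^{-\varsigma}\le r^{-1-\varsigma}+\langle u\rangle^{-1-\varsigma}$. So (H) holds on $[r_-,\infty)$ with $\epsilon\le C_\varsigma\varepsilon$, uniformly in $c_0$. In particular, no condition that $r$ dominates $u$ is needed.

## References

[FGW] A. J. Fang, E. Giorgi, J. Wan, *Mass-centered GCM framework in perturbations of Kerr(-Newman)*, arXiv:2510.10811.

[KS1] S. Klainerman, J. Szeftel, *Global nonlinear stability of Schwarzschild spacetime under polarized perturbations*, Annals of Mathematics Studies 210, 2020.

[KS2] S. Klainerman, J. Szeftel, *Construction of GCM spheres in perturbations of Kerr*, Ann. PDE 8 (2022); arXiv:1911.00697.

[KS3] S. Klainerman, J. Szeftel, *Effective results on uniformization and intrinsic GCM spheres in perturbations of Kerr*, Ann. PDE 8 (2022); arXiv:1912.12195.

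[KS4] S. Klainerman, J. Szeftel, *Kerr stability for small angular momentum*, Pure Appl. Math. Q. 19 (2023); arXiv:2104.11857.

[Sh] D. Shen, *Construction of GCM hypersurfaces in perturbations of Kerr*, Ann. PDE 9 (2023); arXiv:2205.12336.

[Sz] J. Szeftel, *Kerr stability in the full subextremal range*, arXiv:2609.40068.
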